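\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[a4paper, margin = 2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{introtheorem}{Theorem}
\renewcommand{\theintrotheorem}{\Alph{introtheorem}}
\numberwithin{equation}{section}

\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\diag}{diag}
\newcommand{\HB}{\mathrm{HB}_2^{(2)}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\mfU}{\mathfrak{U}}
\newcommand{\mfn}{\mathfrak{n}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cA}{\mathcal{A}}
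\newcommand{\eps}{\varepsilon}

\title[Transvections and quotients of $\mfU^+_{\HB}(\K)$]{Transvections and Lie type quotients of unipotent Kac-Moody groups of type $\HB$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Corveleyn's theorem that the maximal unipotent subgroup of a Kac-Moody group of type $\HB$ over $\F_q$ maps onto $\SL_{4k}(\F_q)$ and $\Sp_{4k}(\F_q)$, for odd $q>3$ and primes $k>3$ not dividing $q$. We choose representations in which the commutator of two generators is a transvection, and find their images by linear algebra, without any classification of subgroups. The argument works for every integer $k\geq 2$, and over every field of characteristic not $2$ other than $\F_3$.
\end{abstract}

\maketitle

\section{Introduction}

The purpose of this article is to obtain, by elementary means, special linear and symplectic quotients of unbounded rank of the maximal unipotent subgroup $\mfU^+_{\HB}(\K)$ of the minimal Kac-Moody group of type $\HB$ over a field $\K$. This type corresponds to the generalised Cartan matrix
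\[
A=(A_{ij})_{i,j\in\{a,b,c\}}=\begin{pmatrix}2&-1&-2\\-1&2&-2\\-1&-1&2\end{pmatrix}.
\]

The quotients come from the following representations. To three $n\times n$ matrices $M_a,M_b,M_c$, we attach the $4n\times 4n$ matrices
\[
N_a:=\begin{pmatrix}0&0&0&M_a\\0&0&M_a&0\\0&0&0&0\\0&0&0&0\end{pmatrix},\quad
N_b:=\begin{pmatrix}0&0&0&0\\M_b&0&0&0\\0&0&0&-M_b\\0&0&0&0\end{pmatrix},\quad
N_c:=\begin{pmatrix}0&0&0&0\\0&0&0&0\\0&0&0&0\\0&M_c&0&0\end{pmatrix}.
\]
If $|\K|\geq4$, there is a group homomorphism given on the simple root subgroups by
\begin{equation}\label{eq:Phi}
\Phi_{M_a,M_b,M_c}\colon \mfU^+_{\HB}(\K)\to\SL_{4n}(\K),\qquad x_i(\lambda)\mapsto 1+\lambda N_i\quad (i\in\{a,b,c\},\ \lambda\in\K).
\end{equation}
These block matrices are due to Caprace, Conder, Kaluba and Witzel \cite[Section 7]{CCKW}. They used them to show that, for $p$ odd, the Kac-Moody-Steinberg group of type $\HB$ over $\F_p$ has finite simple quotients of arbitrarily large rank. Corveleyn \cite{Cor} constructed the homomorphisms \eqref{eq:Phi} and proved the following result, which is applied there to high-dimensional expanders.

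\begin{introtheorem}[{\cite[Theorem B]{Cor}}]\label{thm:A}
Suppose that $q>3$ is a power of an odd prime $p$, and that $k>3$ is a prime different from $p$. Then $\Phi_{M_a,M_b,M_c}$ has image $\SL_{4k}(\F_q)$ for some triple of matrices in $\GL_k(\F_q)$, and image $\Sp_{4k}(\F_q)$ for some triple of symmetric matrices in $\GL_k(\F_q)$.
\end{introtheorem}

The proof in \cite{Cor} builds on that of \cite{CCKW}. There, $(M_aM_b+M_bM_a)M_c$ is a Singer element, so that the image contains $\SL_2(\F_{q^k})$ by a theorem of Dickson. Li's classification of the overgroups of this group \cite{Li}, together with the existence of self-dual bases and of primitive normal bases, then provides a copy of $\SL_{2k}(\F_q)$ or $\Sp_{2k}(\F_q)$. Finally, the remaining root subgroups are constructed in each case.

We shall need none of these steps. We prove the following explicit statement, which gives Theorem~\ref{thm:A} on taking $\K=\F_q$ and $n=k$.

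\begin{introtheorem}\label{thm:B}
Let $n\geq2$, and let $\K$ be a field of characteristic not $2$ with $|\K|\geq4$. The symmetric $n\times n$ matrices
\[
M_a:=\diag(1,-1,1,-1,\ldots),\qquad M_b:=E_{1,1}+\sum_{i=1}^{n-1}(E_{i,i+1}+E_{i+1,i})
\]
are invertible over $\K$, and the image of $\Phi_{M_a,M_b,M_c}$ is
\begin{enumerate}[(i)]
\item $\SL_{4n}(\K)$ if $M_c=I_n+E_{1,2}+E_{2,3}$ (the last term being omitted when $n=2$),
\item $\Sp_{4n}(\K)$ if $M_c=I_n$.
\end{enumerate}
\end{introtheorem}

The point of this choice is that $M_aM_b+M_bM_a=2E_{1,1}$ has rank one. A single commutator therefore produces a one-parameter group of transvections in the image. From this we deduce that the image is transitive on non-zero vectors, and then that it contains all transvections of $\SL_{4n}(\K)$ or of $\Sp_{4n}(\K)$.

The plan of showing that every point is the centre of a transvection, and then comparing axes, comes from McLaughlin's classification of irreducible groups generated by full transvection subgroups \cite{McL}. See also \cite{GHS} for criteria distinguishing classical groups generated by transvections. We use no result from these papers: in our situation, transitivity follows from a short polynomial argument. Two further ingredients are familiar from stability and control theory. The product $M_aM_b$ is a tridiagonal matrix of the kind introduced by Schwarz \cite{Sch}, and Lemma~\ref{lem:cyclic} is proved by the eigenvector test of Popov, Belevitch and Hautus.

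Section~\ref{sect:prelim} lists the standard facts on which we rely. To keep the article self-contained, we reprove in Section~\ref{sect:hom} that \eqref{eq:Phi} is a homomorphism for the matrices we need. Transitivity is established in Section~\ref{sect:trans}, and the two parts of Theorem~\ref{thm:B} are derived in Sections~\ref{sect:SL} and~\ref{sect:Sp}.

\section{Preliminaries}\label{sect:prelim}

\subsection*{Notation}
Our convention for commutators is $[g,h]:=g^{-1}h^{-1}gh$. We write $\eps_1,\ldots,\eps_n$ for the standard basis of $\K^n$, and $E_{i,j}$ for the $n\times n$ matrix units. If $M$ is an $n\times n$ matrix, then $M^{[i,j]}$ is the $4n\times4n$ matrix with $M$ in block $(i,j)$ and zeros elsewhere.

Elements of $V=\K^m$ are columns, and elements of its dual $V^*$ are rows. Thus, for $v\in V$ and $\psi\in V^*$, the product $\psi v$ is a scalar, whereas $v\psi$ is a matrix of rank at most one. We set $v^\perp:=\{\psi\in V^*\mid\psi v=0\}$.

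\subsection{Kac-Moody groups}
The positive part $\mfn^+$ of the complex Kac-Moody algebra of type $A$ is presented by generators $e_a,e_b,e_c$ and the Serre relations $\ad(e_i)^{1-A_{ij}}e_j=0$ for $i\neq j$. Let $\cU^+_{\Z}$ be the subring of its enveloping algebra generated by the divided powers $e_i^{(s)}:=e_i^s/s!$. Giving each $e_i$ degree $1$ defines a gradation $\cU^+_{\Z}=\bigoplus_{s\geq0}\cU^+_s$, and we let $\widehat{\cU}^+_{\K}$ be the algebra $\prod_{s\geq0}(\cU^+_s\otimes\K)$.

The group $\mfU^+_{\HB}(\K)$ is the subgroup of the minimal Kac-Moody group generated by the positive real root subgroups. We only use two facts about it, and only in Section~\ref{sect:hom}. The first holds for every $2$-spherical generalised Cartan matrix, and the second for every generalised Cartan matrix.

\begin{lemma}[{\cite[\S1]{AM}}]\label{lem:gen}
If $|\K|\geq4$, the simple root elements $x_i(\lambda)$, with $i\in\{a,b,c\}$ and $\lambda\in\K$, generate $\mfU^+_{\HB}(\K)$.
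\end{lemma}

\begin{lemma}[{\cite[Theorem 8.51 and Corollary 8.75]{Mar}}]\label{lem:exp}
There is a group homomorphism $\mfU^+_{\HB}(\K)\to(\widehat{\cU}^+_{\K})^\times$ sending $x_i(\lambda)$ to $\sum_{s\geq0}e_i^{(s)}\otimes\lambda^s$.
\end{lemma}

\subsection{Transvections}
A matrix $x$ with $x^2=0$ defines a subgroup $1+\K x$ of $\SL(V)$. Expanding the product shows that
\begin{equation}\label{eq:comm}
[1+x,1+y]=1+xy-yx\qquad\text{whenever}\quad x^2=y^2=xyx=yxy=0.
\end{equation}
A \emph{transvection} is a matrix $1+v\psi$ with $v\in V$ and $\psi\in v^\perp$. We take
\[
\Sp_{4n}(\K):=\{g\in\GL_{4n}(\K)\mid g^t\Omega g=\Omega\},\qquad \Omega:=\begin{pmatrix}0&-I_{2n}\\I_{2n}&0\end{pmatrix}.
\]
Recall that $\SL(V)$ is generated by the elementary matrices with respect to any basis, and that $\Sp_{4n}(\K)$ is generated by the transvections $1+\lambda vv^t\Omega$, with $\lambda\in\K$ and $v\in\K^{4n}$ \cite[Theorem 3.25]{Art}.

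\section{From representations of \texorpdfstring{$\mfn^+$}{n+} to representations of \texorpdfstring{$\mfU^+_{\HB}(\K)$}{U+}}\label{sect:hom}

For any $M_a,M_b,M_c$, block multiplication gives
\begin{gather}
N_aN_b=-(M_aM_b)^{[2,4]},\qquad N_bN_a=(M_bM_a)^{[2,4]},\label{eq:products}\\
N_a^2=N_b^2=N_c^2=0,\qquad N_aN_bN_a=N_bN_aN_b=N_cN_aN_c=N_cN_bN_c=0.\label{eq:zero}
\end{gather}
The matrices of Theorem~\ref{thm:B} have integer entries, so the following statement suffices for us. Its proof is a condensed form of the argument in \cite[Section 3]{Cor}.

\begin{proposition}\label{prop:hom}
Let $M_a,M_b,M_c\in\Mat_{n\times n}(\Z)$ and $|\K|\geq4$. Then \eqref{eq:Phi} defines a group homomorphism, whose image is generated by $1+\K N_a$, $1+\K N_b$ and $1+\K N_c$.
\end{proposition}

\begin{proof}
If $x^2=0$, then $\ad(x)^2y=-2xyx$ and $\ad(x)^3y=0$. Hence the integer matrices $N_i$ satisfy the Serre relations by \eqref{eq:zero}, and $e_i\mapsto N_i$ defines a representation of the enveloping algebra of $\mfn^+$. It kills $e_i^{(s)}$ for $s\geq2$, so it restricts to a ring homomorphism $\rho\colon\cU^+_{\Z}\to\Mat_{4n\times4n}(\Z)$. Extending $\rho$ linearly over $\K$, we obtain a ring homomorphism
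\[
\widehat{\cU}^+_{\K}\to\Mat_{4n\times4n}(\K[[T]]),\qquad (y_s)_{s\geq0}\mapsto\sum_{s\geq0}\rho(y_s)T^s.
\]
By Lemma~\ref{lem:exp}, this yields a representation of $\mfU^+_{\HB}(\K)$ with $x_i(\lambda)\mapsto1+\lambda TN_i$. These elements generate the group by Lemma~\ref{lem:gen}. All matrices in the image therefore have entries in $\K[T]$, and we may set $T=1$.
\end{proof}

\section{Transitivity on non-zero vectors}\label{sect:trans}

We begin with a general criterion, and then check that it applies in both cases of Theorem~\ref{thm:B}.

\begin{proposition}\label{prop:trans}
Let $|\K|\geq4$ and $V=\K^m$. Let $G\leqslant\SL(V)$ be generated by subgroups of the form $1+\K x$ with $x^2=0$. Suppose that $u\in V$ and $\varphi\in u^\perp$ are non-zero and satisfy the following conditions:
\begin{enumerate}[(i)]
\item $1+\K u\varphi\subseteq G$,
\item the orbit $Gu$ spans $V$, and the orbit $\varphi G$ spans $V^*$.
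\end{enumerate}
Then $G$ is transitive on $V\setminus\{0\}$.
\end{proposition}

\begin{proof}
We claim that any two non-zero vectors $v,v'$ with $v'-v\in\K u$ lie in the same orbit. We first find $g\in G$ at which none of the functions
\[
f_1(g):=\varphi g^{-1}v,\qquad f_2(g):=\varphi g^{-1}v',\qquad f_3(g):=\varphi gu
\]
vanishes. By (ii), there are $g_1,g_2,g_3\in G$ with $f_j(g_j)\neq0$. Write each $g_j$ as a word in the generators, concatenate the three words, and replace the scalar parameters by variables. This gives a product
\[
g(t):=(1+t_1y_1)\cdots(1+t_\ell y_\ell)\in G,\qquad t\in\K^\ell,\quad y_i^2=0,
\]
which takes each of the values $g_j$: set the variables of the other two words equal to $0$. The entries of $g(t)$ and of $g(t)^{-1}=(1-t_\ell y_\ell)\cdots(1-t_1y_1)$ have degree at most $1$ in each variable. So $\prod_{j=1}^3f_j(g(t))$ is a non-zero polynomial of degree at most $3<|\K|$ in each variable. Such a polynomial does not vanish on all of $\K^\ell$ (by induction on $\ell$), and the required $g$ exists.

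Put $w:=gu$ and $\psi:=\varphi g^{-1}$. Then $1+\K w\psi\subseteq G$ and $\psi w=0$, while $\psi v$, $\psi v'$ and $\varphi w$ are non-zero. Choose $\mu\in\K$ with $\varphi(v+\mu w)\neq0$. Each of the steps
\[
v\ \xrightarrow{\ 1+\K w\psi\ }\ v+\mu w\ \xrightarrow{\ 1+\K u\varphi\ }\ v'+\mu w\ \xrightarrow{\ 1+\K w\psi\ }\ v'
\]
is realised by an element of the indicated subgroup, because the linear form involved is non-zero on the vector to be moved. This proves the claim.

Let $O:=Gu\cup\{0\}$. The claim gives $Gu+\K u\subseteq O$. In particular $\K u=u+\K u\subseteq O$, and so $O+\K u\subseteq O$. As $O$ is $G$-invariant, it follows that $O+\K z\subseteq O$ for all $z\in Gu$. Since $Gu$ spans $V$, we conclude that $O=V$.
\end{proof}

For the rest of the article, $\K$, $n$, $M_a$ and $M_b$ are as in Theorem~\ref{thm:B}, and $M_c$ is one of the two matrices given there. We let $G$ be the image of $\Phi_{M_a,M_b,M_c}$, acting on $V:=\K^{4n}$, and we set
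\[
P:=M_aM_b,\qquad u:=(0,\eps_1,0,0)\in V,\qquad\varphi:=(0,0,0,\eps_1^t)\in V^*,
\]
where vectors and forms are described by their four blocks. Note that $P$ is tridiagonal, with $P_{i,i+1},P_{i+1,i}\in\{\pm1\}$ for all $i<n$.

\begin{lemma}\label{lem:cyclic}
The matrices $M_a,M_b,M_c$ are invertible. Moreover, the columns $(PM_c)^j\eps_1$ with $j\geq0$ span $\K^n$, and the rows $\eps_1^t(M_cP)^j$ with $j\geq0$ span $(\K^n)^*$.
\end{lemma}

\begin{proof}
Coordinates of index greater than $n$ are understood to be $0$. Clearly $M_a$ and $M_c$ are invertible. If $M_bv=0$, then $v_2=-v_1$ and $v_{i+1}=-v_{i-1}$ for $2\leq i\leq n$. Hence $v_1,\ldots,v_{n+1}$ agree up to sign, and $v=0$.

As $M_c$ is upper unitriangular, $PM_c\eps_i\in\pm\eps_{i+1}+\langle\eps_1,\ldots,\eps_i\rangle$ for $i<n$. This proves the assertion on columns.

Suppose that the rows do not span. Their common kernel is then non-zero and invariant under $M_cP$. So, over an algebraic closure of $\K$, there are a scalar $\theta$ and a vector $v\neq0$ with $v_1=0$ and $M_cPv=\theta v$. We claim that $Pv=\theta v$. This is clear if $M_c=I_n$. Otherwise, put $w:=Pv$, so that $w_1=v_2$ and $w_2=-v_3$. The first three coordinates of $M_cw=\theta v$ read
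\[
v_2-v_3=0,\qquad w_2+w_3=\theta v_2,\qquad w_3=\theta v_3.
\]
They give $w_2=0$, hence $v_3=0$, hence $w_3=0$. Thus $M_cw=w$, proving the claim. Now if $v_1=\cdots=v_i=0$ with $i<n$, the $i$-th coordinate of $Pv=\theta v$ gives $v_{i+1}=0$. So $v=0$, a contradiction.
\end{proof}

\begin{proposition}\label{prop:image}
The triple $(G,u,\varphi)$ satisfies the hypotheses of Proposition~\ref{prop:trans}. In particular, $G$ is transitive on $V\setminus\{0\}$.
\end{proposition}

\begin{proof}
The group $G$ is generated by the subgroups $1+\K N_i$, and $N_i^2=0$. The $(i,j)$-entry of $M_aM_b+M_bM_a$ is that of $M_b$ multiplied by $(-1)^{i-1}+(-1)^{j-1}$, so $M_aM_b+M_bM_a=2E_{1,1}$. By \eqref{eq:comm}, \eqref{eq:products} and \eqref{eq:zero},
\[
[1+\lambda N_b,1+N_a]=1+\lambda(M_bM_a+M_aM_b)^{[2,4]}=1+2\lambda u\varphi\qquad(\lambda\in\K).
\]
Since $2\neq0$, condition (i) holds.

Write $V=V_1\oplus\cdots\oplus V_4$ and $V^*=V_1^*\oplus\cdots\oplus V_4^*$ for the block decompositions. The spans of $Gu$ and $\varphi G$ are invariant under the $N_i$, hence under
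\[
N_aN_bN_c=-(PM_c)^{[2,2]}\qquad\text{and}\qquad N_cN_aN_b=-(M_cP)^{[4,4]}.
\]
By Lemma~\ref{lem:cyclic}, the span of $Gu$ contains $V_2$, and therefore also $N_cV_2=V_4$, $N_aV_4=V_1$ and $N_bV_4=V_3$. Likewise, the span of $\varphi G$ contains $V_4^*$, and therefore also $V_4^*N_c=V_2^*$, $V_2^*N_a=V_3^*$ and $V_2^*N_b=V_1^*$. This is condition (ii).
\end{proof}

\section{Special linear quotients of \texorpdfstring{$\mfU^+_{\HB}(\K)$}{U+}}\label{sect:SL}

In this section, $M_c$ is the matrix of Theorem~\ref{thm:B}\,(i). Its lack of symmetry is used through the following computation.

\begin{lemma}\label{lem:h}
There exists $h\in G$ with $\varphi hu\neq0$ and $\varphi h^{-1}u=0$.
\end{lemma}

\begin{proof}
Take $h:=(1-N_c)h_0(1+N_c)$, where $h_0:=(1+N_b)(1+N_a)$. Set
\[
u_0:=(1+N_c)u=(0,\eps_1,0,\eps_1),\qquad \varphi_0:=\varphi(1-N_c)=(0,-\eps_1^t-\eps_2^t,0,\eps_1^t).
\]
Since $M_bM_a\eps_1=\eps_1+\eps_2$ and $M_aM_b\eps_1=\eps_1-\eps_2$, we get from \eqref{eq:products} that
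\[
h_0u_0=(\star,\,2\eps_1+\eps_2,\,\star,\,\eps_1),\qquad h_0^{-1}u_0=(\star,\,\eps_2,\,\star,\,\eps_1).
\]
Hence $\varphi hu=\varphi_0h_0u_0=-2$ and $\varphi h^{-1}u=\varphi_0h_0^{-1}u_0=0$.
\end{proof}

\begin{theorem}\label{thm:SL}
For $M_c$ as in Theorem~\ref{thm:B}\,(i), we have $G=\SL_{4n}(\K)$.
\end{theorem}

\begin{proof}
For $v\in V\setminus\{0\}$, let
\[
\cA(v):=\{\chi\in v^\perp\mid1+\K v\chi\subseteq G\}.
\]
This is a subspace of $V^*$, as $(1+v\chi)(1+v\chi')=1+v(\chi+\chi')$ for $\chi,\chi'\in v^\perp$. Moreover, $\cA(gv)=\cA(v)g^{-1}$ for $g\in G$. By Proposition~\ref{prop:image}, all these subspaces have the same dimension $d$, and $\varphi\in\cA(u)$. We claim that
\begin{equation}\label{eq:exchange}
\cA(v)\cap u^\perp=\cA(u)\cap v^\perp\qquad\text{whenever }\varphi v\neq0.
\end{equation}
Indeed, if $\chi\in\cA(v)\cap u^\perp$, then by \eqref{eq:comm} the group $G$ contains
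\[
[1+\lambda u\varphi,1+v\chi]=1+\lambda(\varphi v)\,u\chi\qquad\text{for all }\lambda\in\K.
\]
So the left-hand side of \eqref{eq:exchange} is contained in the right-hand side. The former has dimension at least $d-1$, and the latter has dimension $d-1$ because $\varphi\notin v^\perp$. The claim follows.

Let $h$ be as in Lemma~\ref{lem:h}, and put $\psi:=\varphi h^{-1}\in\cA(hu)\cap u^\perp$. By \eqref{eq:exchange} with $v=hu$, we have $\psi\in\cA(u)$. Reading \eqref{eq:exchange} from right to left, we now find that $\psi\in\cA(v)$ for every $v\in\ker\psi\setminus\ker\varphi$. This set contains $hu$, so it is the complement of a proper subspace of $\ker\psi$, and hence spans $\ker\psi$. Taking products, we obtain $1+v\psi\in G$ for all $v\in\ker\psi$.

By conjugation, the same holds with $\psi$ replaced by any element of $\psi G=\varphi G$. This orbit contains a basis $\psi_1,\ldots,\psi_{4n}$ of $V^*$ by Proposition~\ref{prop:image}. If $z_1,\ldots,z_{4n}$ is the dual basis of $V$, then $G$ contains $1+\lambda z_i\psi_j$ for all $i\neq j$ and $\lambda\in\K$. These are the elementary matrices in that basis, so $G=\SL(V)$.
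\end{proof}

\section{Symplectic quotients of \texorpdfstring{$\mfU^+_{\HB}(\K)$}{U+}}\label{sect:Sp}

In the symmetric case, transitivity gives the result at once.

\begin{theorem}\label{thm:Sp}
For $M_c=I_n$, we have $G=\Sp_{4n}(\K)$.
\end{theorem}

\begin{proof}
As $M_a,M_b,M_c$ are symmetric, so are
\[
\Omega N_a=M_a^{[3,4]}+M_a^{[4,3]},\qquad\Omega N_b=M_b^{[1,4]}+M_b^{[4,1]},\qquad\Omega N_c=-M_c^{[2,2]}.
\]
In other words, $N_i^t\Omega=-\Omega N_i$. Hence $(1+\lambda N_i)^t\Omega=\Omega(1+\lambda N_i)^{-1}$, and $G\leqslant\Sp_{4n}(\K)$.

Since $\varphi=-u^t\Omega$, Proposition~\ref{prop:image} shows that $G$ contains $1+\K uu^t\Omega$. For each $g\in G$, it then contains
\[
g(1+\K uu^t\Omega)g^{-1}=1+\K(gu)(gu)^t\Omega.
\]
By transitivity, $G$ contains $1+\K vv^t\Omega$ for all $v\in V$, and these subgroups generate $\Sp_{4n}(\K)$.
\end{proof}

Together with Proposition~\ref{prop:hom} and Lemma~\ref{lem:cyclic}, Theorems~\ref{thm:SL} and~\ref{thm:Sp} prove Theorem~\ref{thm:B}, and hence Theorem~\ref{thm:A}.

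\end{document}
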